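\documentclass[aps,pre,twocolumn]{revtex4-2}
\usepackage{amsmath}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\SNR}{\mathrm{SNR}}

\begin{document}
\title{Optimal Choice of the Output in Signal Detection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which function of the state of a noisy system has the largest signal-to-noise ratio (SNR). For a weak sinusoidal force acting on Brownian motion in an arbitrary confining potential, the optimal output and its SNR are obtained exactly in terms of the susceptibility. In the quartic double well the optimum is a cubic polynomial. The optimal output always keeps at least one half of the input SNR, so that stochastic resonance cannot raise its SNR by more than 3~dB. For a sinusoid of arbitrary amplitude in Gaussian white noise, we show that no output of a time-invariant system exceeds twice the input SNR. None of these constants can be improved.
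\end{abstract}

\maketitle

Stochastic resonance (SR) \cite{benzi,mcnamara,review} is the best known example of a constructive effect of noise in a nonlinear system. It has been observed in circuits, lasers and sensory cells, and it is usually recognized by a range of noise levels in which the output signal-to-noise ratio (SNR) grows as noise is added.

The SNR, however, depends on what is measured. Vilar and Rub\'{\i} \cite{vilar} pointed out that any function $v(x)$ of the dynamic variable may serve as the output, and they compared different powers of $x$ by simulation. For a modulated harmonic well the best exponent was found to be 1. For the quartic double well they reported an improvement of about 12~dB on replacing $x$ by $x^7$, and the loss of the resonance at large exponents. Their work raises three questions: which output is the best among all functions, how large its SNR is, and whether SR survives the optimization.

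For weak signals, later work has provided an upper bound. The gain, or quotient of the output and input SNR, cannot exceed 1 \cite{dykman,casado}. Dechant \cite{dechant} has extended this inequality to general observables of Markov processes, with equality for linear dynamics. It has since been derived from exact fluctuation-response identities, and its saturation conditions have been studied \cite{kwon,zheng,aslyamov,vu}. Such bounds can be saturated if the observable may contain the increments of the trajectory and time-dependent weights \cite{vu}. They do not say how much a function of the state of a nonlinear system can achieve. Optimal nonlinearities are known for static devices acting directly on signal plus noise \cite{static}.

At finite amplitude the gain may exceed 1. This occurs in the double well for suprathreshold sinusoids \cite{hanggi} and for rectangular pulses \cite{pulses}, and a band-pass limiter doubles the SNR of a strong sinusoid \cite{davenport}. We know of no earlier bound on the gain that covers all systems, outputs and amplitudes.

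In this paper we answer the three questions exactly for weak signals. We then obtain the largest gain that is possible for a sinusoid of any amplitude.

Consider, in any number of dimensions, the dynamics
\begin{equation}\label{model}
\frac{dx}{dt}=-\nabla U(x)+f(t)\nabla W(x)+\xi(t),
\end{equation}
where $f(t)=A\cos\omega_0t$ and the noise is Gaussian, with zero mean and $\av{\xi_i(t)\xi_j(s)}=D\delta_{ij}\delta(t-s)$. The nonconstant function $W$ specifies how the signal enters, and an additive signal corresponds to $W=x$. The potential is smooth and confining, so that for $A=0$ the system relaxes exponentially to $\rho\propto e^{-2U/D}$.

Near $\omega_0$ the time-averaged power spectrum of a real output $v$ has the form $Q(\omega)+S\delta(\omega-\omega_0)$. With $Y_T=\int_0^Tv\,e^{-i\omega_0t}dt$, the first harmonic of the mean output and the background at $\omega_0$ are
\begin{equation}\label{mQ}
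m=\lim_{T\to\infty}\frac{\av{Y_T}}{T},\quad
Q=\lim_{T\to\infty}\frac{\av{|Y_T-\av{Y_T}|^2}}{T},
\end{equation}
and $S=2\pi|m|^2$. We define the gain $G[v]$ through
\begin{equation}\label{gain}
\SNR=\frac{2\pi|m|^2}{Q}=\frac{\pi A^2N}{2D}\,G[v],
\end{equation}
where $N=\int|\nabla W|^2\rho\,dx$. For an additive signal $N=1$, and the prefactor is the SNR of the input $f+\xi$.

We begin with weak signals, by which we mean the limit $A\to0$ at fixed $D$ and $\omega_0$. Averages are then taken with $\rho$. The relaxation operator
\begin{equation}
\Lambda=\nabla U\cdot\nabla-\tfrac{D}{2}\nabla^2
\end{equation}
is self-adjoint, and $\av{v\Lambda v}=\frac D2\av{|\nabla v|^2}$. We assume that $W$ and $\Lambda W$ have finite variance, and we admit as an output every nonconstant function of finite variance. The cross spectrum of two outputs at $\omega_0$ is
\begin{equation}\label{product}
(v,w)=\Big\langle v\,\frac{2\Lambda}{\Lambda^2+\omega_0^2}\,w\Big\rangle .
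\end{equation}
This is a real scalar product on functions defined up to a constant, and $Q=(v,v)$. Since $2\lambda/(\lambda^2+\omega_0^2)\le1/\omega_0$, it obeys
\begin{equation}\label{simple}
(v,v)\le\av{v^2}/\omega_0 .
\end{equation}

If the probability density is written as $\rho(1+\eta)$, the Fokker-Planck equation becomes $\partial_t\eta=-\Lambda\eta+(2/D)f\Lambda W$ to first order in $A$. Hence $m=A\chi_v/2$, with the susceptibility
\begin{equation}\label{chi}
\chi_v=\frac2D\Big\langle v\,\frac{\Lambda}{\Lambda+i\omega_0}\,W\Big\rangle .
\end{equation}
We now introduce the two outputs $p=\Lambda W$ and $q=\omega_0W$. Equations (\ref{product}) and (\ref{chi}) give
\begin{gather}
D\chi_v=(v,p)-i(v,q),\label{key1}\\
(p,p)+(q,q)=2\av{W\Lambda W}=DN,\label{key2}
\end{gather}
and therefore
\begin{equation}\label{quotient}
G[v]=\frac{D|\chi_v|^2}{NQ}=\frac{(v,p)^2+(v,q)^2}{DN\,(v,v)} .
\end{equation}

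To maximize this quotient, set $u_\vartheta=p\cos\vartheta+q\sin\vartheta$. The Cauchy-Schwarz inequality yields
\begin{align}
(v,p)^2+(v,q)^2&=\max_\vartheta\,(v,u_\vartheta)^2\nonumber\\
&\le(v,v)\max_\vartheta\,(u_\vartheta,u_\vartheta),
\end{align}
with equality precisely when $v$ is proportional to a $u_\vartheta$ of largest norm. By Eq.~(\ref{key2}),
\begin{equation}
(u_\vartheta,u_\vartheta)=\tfrac12DN\left[1+\mathrm{Re}\,(re^{2i\vartheta})\right],
\end{equation}
where
\begin{equation}\label{r}
r=\frac{(p,p)-(q,q)-2i(p,q)}{DN}=1-\frac{2i\omega_0\chi_W}{N}.
\end{equation}
The last form follows from Eq.~(\ref{key1}) with $v=q$, together with Eq.~(\ref{key2}). Because $(p,q)=\omega_0(\Lambda W,W)>0$, we can write $r=|r|e^{-2i\theta}$ with $r\ne0$ and $0<\theta<\pi/2$. The norm is largest at $\vartheta=\theta$. The optimal output is thus
\begin{equation}\label{vopt}
v_{\rm opt}=\Lambda W+\kappa W,\qquad\kappa=\omega_0\tan\theta ,
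\end{equation}
which is unique up to a factor and an additive constant. Its gain is
\begin{equation}\label{Gopt}
G_{\rm opt}=\frac12\left(1+\Big|1-\frac{2i\omega_0\chi_W}{N}\Big|\right).
\end{equation}

Equations (\ref{vopt}) and (\ref{Gopt}) are our main result. For an additive signal in one dimension the best output is $U'(x)+\kappa x$, whatever the potential. The noise level and the frequency enter only through the number $\kappa$. Both $\kappa$ and the optimal SNR follow from the ordinary susceptibility $\chi_x$ at the signal frequency.

The result is easily compared with the bound $G\le1$. Let $\lambda_n$ be the nonzero eigenvalues of $\Lambda$ and $W_n$ the components of $W$ along the normalized eigenfunctions, with sums read as integrals over any continuous spectrum. Then
\begin{equation}\label{modes}
r=\sum_nw_n\frac{\lambda_n-i\omega_0}{\lambda_n+i\omega_0},\qquad
w_n=\frac{2\lambda_nW_n^2}{DN},
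\end{equation}
and the weights add up to 1. Thus $r$ is an average of points of the unit circle, and
\begin{equation}\label{half}
\tfrac12\le G_{\rm opt}\le1 .
\end{equation}
The upper bound is that of Refs.~\cite{dykman,casado,dechant}. It is reached only if $W-\av W$ is an eigenfunction of $\Lambda$, which for $W=x$ in one dimension means a harmonic potential. In all other cases Eq.~(\ref{Gopt}) is strictly smaller.

The lower bound restricts SR itself. For an additive signal and two noise levels $D_2>D_1$, Eqs.~(\ref{gain}) and (\ref{half}) imply
\begin{equation}\label{3dB}
\frac{\SNR_{\rm opt}(D_2)}{\SNR_{\rm opt}(D_1)}\le\frac{2D_1}{D_2}<2 .
\end{equation}
Once the output has been optimized, adding noise can never improve the SNR by more than 3~dB.

The constants $1/2$ and 2 are the best possible. To see this, take a narrow trap inside a wide well,
\begin{equation}
U(x)=\frac{x^2}{2L^2}-E\,\zeta(x),\qquad\omega_0=L^{-1/2},
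\end{equation}
with $W=x$, $E>0$ and $L\to\infty$. Here $\zeta$ is smooth, $0\le\zeta\le1$, $\zeta=1$ for $|x|\le1/2$ and $\zeta=0$ for $|x|\ge1$. Let $\Pi$ be the probability of the interval $[-1,1]$. Outside this interval $\rho=O(1/L)$.

Write $x=g+h$, where $g$ is a fixed smooth function of compact support that equals $x$ on $[-1,1]$. The function $\Lambda h$ vanishes on $[-1,1]$ and equals $xh'/L^2+Dg''/2$ elsewhere, so that $\av{(\Lambda h)^2}=O(1/L)$. By Eq.~(\ref{simple}), both $\Lambda h$ and $\omega_0g$ tend to zero in the norm (\ref{product}). Applying Eq.~(\ref{key2}) with $g$ in place of $W$, we find
\begin{align*}
(p,p)&=(\Lambda g,\Lambda g)+o(1)=D\av{g'^2}+o(1),\\
(p,q)&=(\Lambda g,\omega_0h)+o(1)=(\omega_0g,\Lambda h)+o(1)\to0 .
\end{align*}
Since $\av{g'^2}=\Pi+o(1)$, it follows that $r=2\Pi-1+o(1)$.

Now $\Pi/(1-\Pi)$ is of order $e^{2E/D}/L$. If $E$ is chosen so that $\Pi=1/2$ at $D_1$, then $\Pi\to0$ at any fixed $D_2>D_1$. Consequently $G_{\rm opt}(D_1)\to1/2$ and $G_{\rm opt}(D_2)\to1$. The ratio in Eq.~(\ref{3dB}) tends to $2D_1/D_2$, which may be as close to 2 as we wish. There are therefore systems whose SR survives the optimization, and it can approach the full 3~dB.

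Inertia does not change these bounds. For
\begin{equation}\label{inertia}
M\ddot x+\dot x+U'(x)=f(t)+\xi(t),
\end{equation}
define $(v,w)$ directly as the equilibrium cross spectrum of $v(x)$ and $w(x)$. It is real and symmetric by time-reversal invariance. According to Novikov's formula \cite{novikov}, $\av{v(t)\xi(s)}=D\,\delta\av{v(t)}/\delta f(s)$, the cross spectrum of $v$ with $\xi$ is $D\chi_v$. Substituting $\xi=M\ddot x+\dot x+U'$ gives Eq.~(\ref{key1}) with $p=U'-M\omega_0^2x$ and $q=\omega_0x$. The same substitution in the spectrum of $\xi$, which equals $D$, gives Eq.~(\ref{key2}). The maximization used only these two identities. Hence Eqs.~(\ref{Gopt}), (\ref{half}) and (\ref{3dB}) still hold, and $u_\theta$ is optimal, although $\theta$ is no longer confined to $(0,\pi/2)$.

We next apply the result to the two models of Ref.~\cite{vilar}. The first is the modulated harmonic well
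\begin{equation}\label{ou}
\frac{dx}{dt}=-k(1+\alpha\sin\omega_0t)\,x+\xi(t).
\end{equation}
After a shift of time this is Eq.~(\ref{model}) with $W=-x^2/2$, $A=\alpha k$ and $N=D/2k$. Here $W-\av W$ is an eigenfunction with eigenvalue $2k$. For weak modulation the best of all outputs is therefore $x^2$, and
\begin{equation}\label{ouopt}
\SNR_{\rm opt}=\pi\alpha^2k/4
\end{equation}
at every noise level and frequency. The optimal exponent 1 of Ref.~\cite{vilar} was obtained at $\alpha=0.5$, and it does not persist as $\alpha\to0$.

The second model is the double well
\begin{equation}\label{quartic}
\frac{dx}{dt}=ax-bx^3+f(t)+\xi(t),
\end{equation}
with $U=bx^4/4-ax^2/2$ and $a,b>0$. Equation (\ref{vopt}) becomes
\begin{equation}\label{cubic}
v_{\rm opt}(x)=bx^3-(a-\kappa)x .
\end{equation}
Higher powers, thresholds and all other nonlinearities do worse than this cubic.

For slow signals there is no need even to adjust $\kappa$. The output $U'=bx^3-ax$, which has been used to undo the distortion of waveforms in bistable devices \cite{xu}, is then nearly optimal. Indeed, Eqs.~(\ref{key2}) and (\ref{quotient}) give $G[U']\ge(p,p)/D=1-(q,q)/D$. We may estimate $(q,q)$ from Eq.~(\ref{simple}), or else separate the first term of $(q,q)/D=\sum_nw_n\omega_0^2/(\lambda_n^2+\omega_0^2)$. The two estimates read
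\begin{equation}\label{slow}
1-G[U']\le\min\left\{\frac{\omega_0\av{x^2}}{D},\;
\frac{2\lambda_1\av{x^2}}{D}+\frac{\omega_0^2}{\lambda_2^2}\right\}.
\end{equation}

We use three standard facts about the limit $D\to0$ \cite{spectrum}. The hopping eigenvalue $\lambda_1$ is of order $e^{-a^2/2bD}$, its eigenfunction tends to $\mathrm{sgn}\,x$ in mean square, and $\lambda_2$ stays away from zero. Given a tolerance, we can thus choose $D_0$ so that the second entry in Eq.~(\ref{slow}) is below it for all $D<D_0$ and small $\omega_0$. For $D\ge D_0$ the quotient $\av{x^2}/D$ is bounded, and the first entry applies. Therefore $G[U']$ and $G_{\rm opt}$ tend to 1 as $\omega_0\to0$, \emph{uniformly in} $D$. The optimal SNR follows the decreasing law $\pi A^2/2D$ with a vanishing relative error, in the very regime where the resonance of $x$ is most pronounced.

The advantage over the usual outputs has no upper limit. Let $v$ be a fixed odd function of at most polynomial growth, continuous and nonzero at the minima of $U$. This includes $\mathrm{sgn}\,x$ and every odd power. Take $\omega_0=\lambda_1$ and $D\to0$, and put $\epsilon=\omega_0\av{x^2}/D$. The component $v_1$ of $v$ along the hopping mode satisfies $v_1^2/\av{v^2}\to1$. Equations (\ref{product}) and (\ref{chi}) give $Q\ge v_1^2/\omega_0$ and $|\chi_v|^2\le4\av{v^2}\av{x^2}/D^2$, so that
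\begin{equation}
G[v]\le[4+o(1)]\,\epsilon,\qquad G_{\rm opt}\ge1-\epsilon .
\end{equation}
The cubic wins by a factor at least of order $De^{a^2/2bD}$. The reason is that $U'$ takes the same value at both minima. Random jumps between the wells dominate the background of $v$, but they hardly affect that of $U'$.

We now remove the restriction to weak signals. Consider any device fed with $f(t)+\xi(t)$, where $f=\mathrm{Re}\,(ze^{i\omega_0t})$ and $z=z_1+iz_2=Ae^{i\varphi}$. The device may have memory, and internal noise independent of $\xi$. It starts at $t=0$ from a state that does not depend on $z$. We assume that the limits (\ref{mQ}) exist locally uniformly in $z$. We also assume that the device is time invariant and forgets its initial state, in the sense that a delay of the signal only delays the long-time output. This means that
\begin{equation}\label{symmetry}
m(Ae^{i\varphi})=e^{i\varphi}m(A),\qquad Q(Ae^{i\varphi})=Q(A).
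\end{equation}

Our tool is the Cram\'er-Rao inequality for the amplitude and phase of a tone \cite{rife}, which is a fluctuation-response inequality \cite{sasa} around the driven state. The symmetry (\ref{symmetry}) converts the response to the phase into the signal itself, much as a rescaling of time converts a response into a current in thermodynamic uncertainty relations \cite{sasa,koyuk}.

Let $T$ be a multiple of the period, and let $m_T$ and $Q_T$ be the quotients in Eq.~(\ref{mQ}) before the limit is taken. Differentiating the Gaussian weight of the input gives
\begin{equation}
\frac{\partial\av{Y_T}}{\partial z_j}=\av{Y_T\Sigma_j},\qquad
\Sigma_j=\frac1D\int_0^T\frac{\partial f}{\partial z_j}\,\xi\,dt .
\end{equation}
The derivatives of $f$ are $\cos\omega_0t$ and $-\sin\omega_0t$. Hence $\Sigma_1$ and $\Sigma_2$ are uncorrelated, with zero mean and variance $T/2D$. Bessel's inequality for $Y_T-\av{Y_T}$ then reads
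\begin{equation}\label{bessel}
\Big|\frac{\partial m_T}{\partial z_1}\Big|^2+
\Big|\frac{\partial m_T}{\partial z_2}\Big|^2\le\frac{Q_T}{2D}.
\end{equation}
In particular $|\partial_\varphi m_T|\le A(Q_T/2D)^{1/2}$. We integrate over an arc of angle $\Delta$, let $T\to\infty$ and use Eq.~(\ref{symmetry}). This gives $|m|\,|e^{i\Delta}-1|\le A\Delta(Q/2D)^{1/2}$. In the limit $\Delta\to0$,
\begin{equation}\label{two}
G=\frac{4D|m|^2}{A^2Q}\le2 .
\end{equation}

If $m(A)$ is continuously differentiable and nonzero, the radial derivative can be kept as well. Convolve Eq.~(\ref{bessel}) with a smooth probability density of small support in the $z$ plane. By convexity the inequality holds for the smoothed functions. The derivatives now act on the kernel, so we can let $T\to\infty$ and afterwards shrink the support. The outcome is $|m'(A)|^2+|m|^2/A^2\le Q/2D$, that is,
\begin{equation}\label{ceiling}
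G\le\frac{2}{1+|\nu|^2},\qquad\nu=\frac{A}{m}\frac{dm}{dA}.
\end{equation}
Linear response has $\nu=1$, and the known bound is recovered. A gain above 1 requires a saturating response, $|\nu|<1$, which can be checked from the mean output alone.

This bound is also sharp. Take Eq.~(\ref{inertia}) with $U=Kx^2/2$, whose susceptibility is $\chi(\omega)=(K-M\omega^2+i\omega)^{-1}$. At long times $x=B\cos\psi+y$, where $B=A|\chi(\omega_0)|$, $\psi=\omega_0t+\mathrm{const}$, and $y$ is Gaussian with spectrum $D|\chi(\omega)|^2$. For $\gamma\ge0$ choose the output
\begin{equation}
v=(1+2\gamma)\frac{x}{B_0}-\frac{4\gamma}{3}\frac{x^3}{B_0^3}.
\end{equation}
As $D\to0$, its first harmonic has amplitude $(1+2\gamma)B/B_0-\gamma(B/B_0)^3$. At the working point $B=B_0$ we then have $|m|=(1+\gamma)/2$ and $\nu=(1-\gamma)/(1+\gamma)$.

To leading order the fluctuation of $v$ is $(1-2\gamma\cos2\psi)\,y/B_0$. Its spectrum at $\omega_0$ collects the noise of $y$ at $\omega_0$, $-\omega_0$ and $3\omega_0$, with weights 1, $\gamma^2$ and $\gamma^2$. With $R=|\chi(3\omega_0)/\chi(\omega_0)|^2$ we obtain $Q=(D/A^2)[1+\gamma^2(1+R)]+O(D^2)$, and
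\begin{equation}
\lim_{D\to0}G=\frac{(1+\gamma)^2}{1+\gamma^2(1+R)} .
\end{equation}
At resonance, $K=M\omega_0^2$, the ratio $R=1/(9+64M^2\omega_0^2)$ vanishes for large $M$. The gain then approaches the right-hand side of Eq.~(\ref{ceiling}) for every $\gamma$, and it approaches 2 for $\gamma=1$. Even without inertia, the choice $K\to0$, $\gamma=9/10$ gives $G\to19/10$. The mechanism is that of Davenport's limiter \cite{davenport}, which removes the amplitude noise and retains the phase noise. Equation (\ref{two}) shows that no time-invariant device improves on it.

The phase argument extends to other inputs. For a periodic signal with Fourier coefficients $f_n$, the variable $\Sigma=D^{-1}\int_0^T(\partial_\varphi f)\,\xi\,dt$ has variance $(2T/D)\sum_{n\ge1}n^2|f_n|^2$. The gain at the fundamental is then at most $2\sum_{n\ge1}n^2|f_n/f_1|^2$. This sum diverges for rectangular pulses, so the large gains of Ref.~\cite{pulses} are not in conflict with Eq.~(\ref{two}).

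For Eq.~(\ref{model}) with a general $W$, one replaces $\xi$ in $\Sigma$ by the It\^o product $\nabla W\cdot\xi$. The variance is at most $TA^2N_{\max}/2D+o(T)$, where $N_{\max}$ is the largest value of $\av{|\nabla W|^2}$ during a cycle. Hence $\SNR\le\pi A^2N_{\max}/D$. In the model (\ref{ou}) with $0<\alpha<1$ the stiffness never falls below $k(1-\alpha)$, so $N_{\max}\le D/[2k(1-\alpha)]$. Every output of that model therefore obeys $\SNR\le\pi\alpha^2k/[2(1-\alpha)]$.

Finally, we show that in the double well the output $U'$ stays close to optimal for slow signals of any amplitude. Multiply Eq.~(\ref{quartic}) by $e^{-i\omega_0t}$ and integrate by parts. The boundary terms have bounded second moments and do not contribute to Eq.~(\ref{mQ}). Labeling $m$ and $Q$ by their output, we get
\begin{equation}
m_{U'}=\frac A2-i\omega_0m_x,\quad
\sqrt{Q_{U'}}\le\sqrt D\,(1+\mu),
\end{equation}
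where $\mu=\omega_0(Q_x/D)^{1/2}$. Equation (\ref{two}) for the output $x$ gives $\omega_0|m_x|\le A\mu/\sqrt2$. Thus $G[U']\ge(1-\sqrt2\mu)^2/(1+\mu)^2$ whenever $\sqrt2\mu<1$, and it remains to bound $Q_x$.

Let $\Psi(x,s)=\int_s^Te^{-i\omega_0t}\av{x(t)\,|\,x(s)=x}\,dt$. For a fixed initial state, It\^o's formula gives $Y_T-\av{Y_T}=\int_0^T\partial_x\Psi\,\xi\,ds$, so that $Q_T\le D\sup|\partial_x\Psi|^2$. To estimate this derivative we use the reflection coupling \cite{lindvall}. Two solutions $c+y$ and $c-y$, with $y>0$, are driven by $\xi$ and $-\xi$ until they meet, and they move together afterwards. The signal cancels in their difference, which obeys
\begin{equation}
\frac{dy}{dt}=-U'(y)-3bc^2y+\xi
\end{equation}
until $y=0$. Define $\Phi$ for $y\ge0$ by $\Phi(0)=0$ and
\begin{equation}
\Phi'(y)=\frac2D\,e^{2U(y)/D}\int_y^\infty x\,e^{-2U(x)/D}dx .
\end{equation}
Then $\Lambda\Phi=y$ and $\Phi'>0$, so the drift of $\Phi(y(t))$ is at most $-y$. Since $\Phi\ge0$, it follows that $\int_s^\infty\av{y(t)}dt\le\Phi(y(s))$. Therefore $|\Psi(c+y,s)-\Psi(c-y,s)|\le2\Phi(y)$, and letting $y\to0$,
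\begin{equation}
|\partial_x\Psi|\le\tau_D\equiv\frac2D\int_0^\infty x\,e^{-2U(x)/D}dx .
\end{equation}
We conclude that $\mu\le\omega_0\tau_D$. Provided that $\sqrt2\,\omega_0\tau_D<1$, we have for every amplitude
\begin{equation}\label{sandwich}
\left(\frac{1-\sqrt2\,\omega_0\tau_D}{1+\omega_0\tau_D}\right)^2
\le G[U']\le\sup_vG[v]\le2 .
\end{equation}
As $\omega_0\tau_D\to0$, the fixed output $bx^3-ax$ comes within 3~dB of any time-invariant processing of the input, both below and above threshold.

To summarize, we have solved the problem of choosing the output for weak signals in equilibrium Langevin systems. For an additive signal the optimum combines the force and the position, and it keeps between one half and all of the input SNR. Any resonance larger than 3~dB is thus due to the choice of the output. At finite amplitude we have not found the optimal output of a given system. We have shown, however, that the gain for a sinusoid in Gaussian white noise never exceeds 2, that this value can be approached, and that for slow signals a fixed cubic output of the double well is asymptotically within a factor of two of it.

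\end{document}
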